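\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title{Driven thin films without a capillary ridge have no fingering modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a capillary ridge is necessary for the linear instability of a contact line moving down an incline. In the lubrication model with Navier or Greenspan slip and a positive contact angle, a front that stays below its upstream height has no growing or neutral mode other than translation, at any transverse wavenumber. The previous evidence came from long-wave expansions and numerics. The argument applies to general scalar conservation laws with fourth-order regularization. Every monotone shock profile that satisfies the Lax and Oleinik conditions is nonlinearly stable in one dimension, whatever its amplitude, flux and mobility. For the standard precursor film models and the convective Cahn--Hilliard equation, it is also stable in strips of any width. The proof rests on a sum of four angles that is monotone, up to an explicit error, along solutions of the eigenvalue equation.
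\end{abstract}

\section{Introduction}

We study the stability of planar fronts for equations of the form
\begin{equation}\label{e.pde}
u_t+f(u)_x=\nabla\cdot\big(d(u)\nabla u\big)-\nabla\cdot\big(m(u)\nabla\Delta u\big),\qquad (x,y)\in\R^2 .
\end{equation}
The main example is a viscous film of height $u$ on an inclined plane:
\begin{equation}\label{e.film}
f=m,\qquad d=Dm,\qquad m(u)=u^3+\beta u^n,\qquad n\in\{1,2\}.
\end{equation}
Here $D>0$ is proportional to the cotangent of the inclination angle, and $\beta\ge0$ measures slip at the substrate. The exponents $n=2$ and $n=1$ give the Navier and Greenspan slip laws.

A front $U(x-st)$ that connects a state $u_-$ on the left to a state $u_+<u_-$ on the right satisfies
\begin{equation}\label{e.tw}
m(U)U'''-d(U)U'=F(U),\qquad F(u):=f(u_+)+s(u-u_+)-f(u),
\end{equation}
and the speed $s$ is fixed by $F(u_-)=0$. We assume the Oleinik and Lax conditions
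\begin{equation}\label{e.lax}
F>0\ \text{ on }(u_+,u_-),\qquad F'(u_+)>0>F'(u_-).
\end{equation}
They hold automatically for \eqref{e.film}, where $f$ is strictly convex. In that model $u_-=1$, and the film advances either over a dry substrate, with $u_+=0$ and $\beta>0$, or over a precursor layer of height $u_+>0$.

\subsection*{Fingering and the capillary ridge}

A straight front on a steep incline breaks into fingers \cite{Huppert}. Since the work of Troian, Herbolzheimer, Safran and Joanny \cite{THSJ}, this instability has been attributed to the capillary ridge, the region behind the front where $U>1$. Spaid and Homsy \cite{SH} analyzed the mechanism numerically for both slip and precursor models. Bertozzi and Brenner \cite{BB} found that the ridge and the linear instability disappear at small inclination. For a slip model, M\"unch and Wagner \cite{MW} computed a critical inclination and compared it with the one at which the ridge vanishes. We refer to \cite{Kondic} for a survey and to \cite{GLG} for recent computations.

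The analytical basis for this picture is a long-wave expansion \cite{THSJ,BB,BMSZ}. For perturbations proportional to $e^{\lambda t+iky}$, the translational eigenvalue moves according to
\begin{equation}\label{e.longwave}
\lambda(k)\sim-\frac{k^2}{u_--u_+}\int F(U)\,dx,\qquad\text{as }k\to0.
\end{equation}
Thus this mode can grow at long wavelengths only if $U$ leaves $[u_+,u_-]$. The expansion says nothing about finite $k$, or about the other eigenvalues, which may be complex. To our knowledge, it has remained open whether a front without a ridge is stable, even for $k=0$.

\subsection*{Stability of fourth-order shock profiles}

The same gap is present in the general theory. Bertozzi, M\"unch, Shearer and Zumbrun \cite{BMSZ} developed an Evans function framework for thin film fronts. Its stability index gives a necessary condition for stability. Howard and Hu \cite{HH} proved nonlinear stability for equations with purely fourth-order regularization, assuming spectral stability. Spectral stability itself has been established in particular cases. Engelberg \cite{Engelberg} treated the Burgers equation with fourth-order viscosity. For the Cahn--Hilliard equation without driving, which is a gradient flow, see \cite{Howard,KS}. We are not aware of a result for a general class of large-amplitude driven fronts. Such fronts obey no maximum principle, and their linearization is not self-adjoint.

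\subsection*{An informal statement of the results}

We show that a contact line front with $U\le1$ has no unstable eigenvalue for any $k$ (Theorem~\ref{t.slip}). For general $f$, $d$ and $m>0$, every monotone front that satisfies \eqref{e.lax} is stable in one dimension. It is transversally stable under a further condition, which we verify for the standard models (Theorems~\ref{t.prec} and~\ref{t.general}).

To describe the method, write a decreasing front as $-U'=\eta(U)$ and set
\begin{equation}\label{e.WR}
W=u_x+\eta(u),\qquad R=\Delta u-\eta(u)\eta'(u)=W_x-\eta'(u)W+u_{yy}.
\end{equation}
Up to its sign, $W$ is the shape defect function of An, Henderson and Ryzhik \cite{AHR1,AHR2}, who used it to study convergence to reaction-diffusion waves. Both $W$ and $R$ vanish on all translates of $U$. The profile equation \eqref{e.tw} says that
\begin{equation}\label{e.Gamma}
\Gamma(u):=\frac{F(u)}{\eta(u)}=d(u)-\frac{m(u)}2(\eta^2)''(u).
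\end{equation}
Hence, in the moving frame and where $u_+<u<u_-$, equation \eqref{e.pde} becomes
\begin{equation}\label{e.defect}
u_t=\big(\Gamma(u)W-m(u)R_x\big)_x+\big(\Gamma(u)u_y-m(u)R_y\big)_y .
\end{equation}
The flux and the diffusion have merged into one effective diffusivity $\Gamma$. It is positive by \eqref{e.lax}, even where $d$ is negative.

In these variables, the eigenvalue problem is a cyclic system for four complex functions of $x$. We add up the angles between consecutive components. An unstable eigenfunction would have to increase this sum by a definite amount between the two ends of the front, and we show that the equation does not allow such an increase.

\subsection*{Organization of the paper}

Section~\ref{s.results} states the results for the film model \eqref{e.film}. In Section~\ref{s.angle} we deduce them from estimates on the sum of angles, which are proved in Section~\ref{s.proof}. The required properties of $\eta$ and $\Gamma$ are established in Section~\ref{s.eta}. Section~\ref{s.general} treats general coefficients.

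\section{Stability for gravity-driven films}\label{s.results}

We consider two kinds of solutions of \eqref{e.tw} with the coefficients \eqref{e.film}. In both, $(U,U',U'')$ tends to $(1,0,0)$ as $x\to-\infty$.
\begin{itemize}
\item A \emph{contact line front} has $\beta>0$ and $u_+=0$. It is positive on $I=(-\infty,0)$ and is $C^1$ up to $x=0$, where $U(0)=0$ and $U'(0)=-\kappa$. The contact slope $\kappa>0$ is prescribed.
\item A \emph{precursor front} has $\beta\geq0$ and $u_+=b\in(0,1)$. It is positive on $I=\R$, and $(U,U',U'')\to(b,0,0)$ as $x\to+\infty$.
\end{itemize}
Suppose that $u_+\le U\le1$, and let $\rho=-U'$. Then $-\rho''+D\rho=F(U)/m(U)\ge0$, and $\rho$ has nonnegative limits at the ends of $I$. The strong maximum principle gives $\rho>0$. Thus $\eta$ and $\Gamma$ are well defined. We write $q=\rho'/\rho=-\eta'(U)$, and regard $m$, $d$ and $\Gamma$ also as functions of $x$ through $U$.

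A perturbation $e^{\lambda t+iky}v(x)$, with $k\ge0$, solves the linearized equation in the moving frame if $\cL_kv=\lambda v$, where
\begin{equation}\label{e.L}
\cL_kv=\big[dv'-m(v'''-k^2v')+av\big]'-k^2\big[dv-m(v''-k^2v)\big]
\end{equation}
and $a=F'(U)+d'(U)U'-m'(U)U'''$. The linearizations of $W$, of $R$, and of the mass flux in the $x$ direction are
\begin{equation}\label{e.wrj}
w=v'-qv,\qquad r=w'+qw-k^2v,\qquad j=mr'-\Gamma w .
\end{equation}
Since $W$, $R$ and $u_y$ vanish on the front, \eqref{e.defect} shows that $\cL_kv=\lambda v$ is equivalent to
\begin{equation}\label{e.sys}
\begin{aligned}
v'&=qv+w, & r'&=(\Gamma w+j)/m,\\
w'&=k^2v-qw+r,\qquad & j'&=k^2mr-\mu v,
\end{aligned}
\qquad\qquad \mu(x):=\lambda+k^2\Gamma .
\end{equation}

We call $\lambda$ an \emph{eigenvalue} if there is a solution $v\not\equiv0$ with the following boundary behavior. At an infinite end of $I$, the function $v$ and its first three derivatives tend to zero. At a contact line,
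\begin{equation}\label{e.bc}
v\ \text{ is bounded},\qquad w\to0,\qquad j\to0,\qquad\text{as }x\to0^-.
\end{equation}
These are the linearized free boundary conditions: the displacement of the line is finite, the contact slope remains $\kappa=\eta(0)$, and no mass crosses the line.

\subsection{The main results for gravity-driven films}

\begin{thm}\label{t.slip}
Let $D,\beta,\kappa>0$ and $n\in\{1,2\}$, and let $U$ be a contact line front with $U\le1$. If $\lambda$ is an eigenvalue with $\Re\lambda\ge0$ for some $k\ge0$, then $\lambda=k=0$ and the eigenfunction is a multiple of $U'$.
\end{thm}

For precursor fronts we also obtain nonlinear stability. Let $H^l_\delta$ be the space of functions $v$ with $\cosh(\delta x)v\in H^l$, and let $L^2_\delta=H^0_\delta$.

\begin{thm}\label{t.prec}
Let $U$ be a precursor front with $b\le U\le1$, and let $\delta>0$ be sufficiently small.

(i) The conclusion of Theorem~\ref{t.slip} holds.

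(ii) There is $c>0$ such that, for all $k\ge0$, the spectrum of $\cL_k$ in $L^2_\delta(\R)$ lies in $\{\Re\lambda\le-ck^2\}$.

(iii) Let $\Omega=\R\times(\R/L\mathbb Z)$, with any $L>0$. There are $\varepsilon,\omega,C>0$ such that, if $\|u_0-U\|_{H^4_\delta(\Omega)}\le\varepsilon$, then the solution of \eqref{e.pde} with initial condition $u_0$ is global and
\[
\|u(t,\cdot+st,\cdot)-U(\cdot-x_*)\|_{H^4_\delta(\Omega)}\le Ce^{-\omega t}\|u_0-U\|_{H^4_\delta(\Omega)} .
\]
The shift $x_*$ is determined by $\int_\Omega\big(u_0-U(\cdot-x_*)\big)=0$.
\end{thm}

Such fronts exist on all sufficiently gentle slopes.

\begin{prop}\label{p.exist}
(i) If $0<\beta\le1$ and $D\ge\max\{4\kappa^2,\,16\log^{2/3}(1+1/\beta)\}$, there is a contact line front with $U\le1$.

(ii) If $\beta=0$, a precursor front with $b\le U\le 1$ exists if and only if $D\ge3(K/2)^{2/3}$, where $K=(1-b)(1+2b)/b^3$.
\end{prop}

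\subsection{Discussion of the proof}

Consider the model equation $v''''=-\lambda v$, with $\vt=\Arg\lambda\in(0,\pi/2]$. Let $\Theta$ be the sum of the angles between consecutive terms of $v,v',v'',v''',v''''$. For $v=e^{zx}$ we have $\Theta=4|\Arg z|$. The two modes that decay on the left therefore have $\Theta=\pi\pm\vt$, and the two that decay on the right have $\Theta=3\pi\pm\vt$.

On the other hand, a complex function always turns toward its derivative. Each term of the sequence thus turns toward a neighbor, and $\Theta$ cannot increase in $x$. This argument is insensitive to positive variable coefficients between the terms, so it applies to \eqref{e.sys}.

When $k>0$, the phase of $\mu$ depends on $x$, and $\Theta$ may grow by the total variation of that phase. The gap between $\pi$ and $3\pi$ is wide enough to absorb this if $\Gamma$ has at most two valleys.

The ratio $\Theta/\pi$ is the number of sign changes in a real projection of the sequence, averaged over all projections. It is a complex counterpart of the discrete Lyapunov function of Mallet-Paret and Smith for cyclic feedback systems \cite{MPS}. For real $\lambda$ we use the positivity of $2\times2$ minors instead, as in the theory of totally positive systems \cite{Schwarz}.

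\subsection{The scope of Theorems~\ref{t.slip} and~\ref{t.prec}}

The bounds on $U$ cannot simply be dropped: by \eqref{e.longwave}, fronts with $\int F(U)<0$ are unstable. That formula leaves room for stable fronts with a small ridge, and we do not treat them. Theorem~\ref{t.slip} concerns eigenvalues only, and we do not address the nonlinear free boundary problem.

Theorem~\ref{t.prec} also excludes a dip below the precursor height. By Proposition~\ref{p.exist}, this requires $D$ to be of order at least $b^{-2}$ for small $b$, whereas the sufficient condition for slip is only logarithmic in $\beta$. The constants in Theorem~\ref{t.prec} depend on $b$, so the result is compatible with the large transient growth found in \cite{BB}.

\section{Estimates on the total angle}\label{s.angle}

For fronts on $I=\R$, this section and the next use only \eqref{e.lax}, $m>0$, $U'<0$, and the two lemmas below. Both lemmas are proved in Section~\ref{s.eta}. The subscripts $\pm$ denote limits at the right and left ends of $I$.

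\begin{lem}\label{l.tails}
At each infinite end of $I$, the limits $q_\pm$ and $\Gamma_\pm$ exist, and
\[
\mp q_\pm>0,\qquad \Gamma_\pm=-F'(u_\pm)/q_\pm>0,\qquad d(u_\pm)=\Gamma_\pm+m(u_\pm)q_\pm^2>0.
\]
\end{lem}

At a contact line, $\Gamma\to0$. Hence $\Gamma$ is bounded in all cases. We have $r=v''-(k^2+\rho''/\rho)v$, $\rho''/\rho=(d-\Gamma)/m$ and $\Gamma_x=-F'(U)-q\Gamma$. It follows that, for an eigenfunction, the vector $Y=(v,w,r,j)$ tends to zero at each infinite end.

We say that $\Gamma$ has \emph{at most two valleys} if there are no $c>0$ and $u_1<\dots<u_5$ in $(u_+,u_-)$ with
\begin{equation}\label{e.valleys}
\max\{\Gamma(u_1),\Gamma(u_3),\Gamma(u_5)\}<c<\min\{\Gamma(u_2),\Gamma(u_4)\}.
\end{equation}

\begin{lem}\label{l.valleys}
Under the assumptions of Theorem~\ref{t.slip} or Theorem~\ref{t.prec}, $\Gamma$ has at most two valleys.
\end{lem}

Let $\angle(z,z')\in[0,\pi]$ be the angle between two nonzero complex numbers. Suppose that $\Im\lambda>0$ and $\Re\lambda\geq0$, and set $\vt(x)=\Arg\mu(x)\in(0,\pi/2]$. The \emph{total angle} of a solution of \eqref{e.sys} is
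\begin{equation}\label{e.Theta}
\Theta(x)=\angle(v,w)+\angle(w,r)+\angle(r,j)+\angle(j,-\mu v).
\end{equation}
If some components of $Y(x)$ vanish, we assign to them the directions that make the sum largest. Then $\Theta$ is an upper semicontinuous function of $Y$, and it is continuous at vectors with no zero component.

\begin{thm}\label{t.angle}
Let $k\ge0$, $\Im\lambda>0$ and $\Re\lambda\ge0$, and let $Y\not\equiv0$ solve \eqref{e.sys}.

(i) For all $x_1<x_2$ in $I$, we have $\Theta(x_2)\le\Theta(x_1)+\int_{x_1}^{x_2}|\vt'|\,dx$.

(ii) If $Y\to0$ as $x\to-\infty$, then $\limsup_{x\to-\infty}\Theta\le\pi+\vt_-$.

(iii) If $Y\to0$ as $x\to+\infty$, or if \eqref{e.bc} holds at a contact line, then $\liminf\Theta\ge3\pi-\vt_+$ at the right end of $I$.
\end{thm}

Real eigenvalues are handled separately, with no condition on the valleys of $\Gamma$.

\begin{prop}\label{p.real}
If $\lambda\ge0$ is an eigenvalue for some $k\ge0$, then $\lambda=k=0$ and $v$ is a multiple of $\rho$.
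\end{prop}

\subsection{Deducing Theorems~\ref{t.slip} and~\ref{t.prec} from Theorem~\ref{t.angle}}

\subsubsection*{Proof of Theorem~\ref{t.slip} and Theorem~\ref{t.prec}(i)}

By Proposition~\ref{p.real} and complex conjugation, we only need to exclude an eigenvalue with $\Im\lambda>0$ and $\Re\lambda\ge0$. For such an eigenvalue, Theorem~\ref{t.angle} gives
\begin{equation}\label{e.cost}
2\pi\le\vt_-+\vt_++\int_I|\vt'|\,dx .
\end{equation}
If $k=0$, then $\vt\le\pi/2$ is constant, and this is false.

Let $k>0$. Then $\vt$ is a strictly decreasing function of $\Gamma$, and $\vt_0:=\inf\vt>0$ because $\Gamma$ is bounded. Given $x_0<\dots<x_N$ in $I$, let $B(\tau)$ be the number of maximal runs of consecutive indices $i$ with $\vt(x_i)>\tau$. We have $B(\tau)=1$ for $\tau<\vt_0$. By Lemma~\ref{l.valleys}, $B(\tau)\le2$ whenever $\tau$ differs from all the values $\vt(x_i)$. Therefore
\[
\vt(x_0)+\sum_{i=1}^N|\vt(x_i)-\vt(x_{i-1})|+\vt(x_N)=2\int_0^{\pi/2}B(\tau)\,d\tau\le2\pi-2\vt_0 .
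\]
Refining the partition and sending $x_0$ and $x_N$ to the ends of $I$, we contradict \eqref{e.cost}. \qed

\subsubsection*{Proof of Theorem~\ref{t.prec}(ii)}

Take $\delta<\min|q_\pm|$, so that $\rho$ and all its derivatives belong to $L^2_\delta$. The symbols of the limits of $\cL_k$ at $\pm\infty$ in the weighted space are
\[
F'z-d(k^2-z^2)-m(k^2-z^2)^2,\qquad z=i\xi\mp\delta,\quad\xi\in\R,
\]
with coefficients evaluated at $u_\pm$. Their real parts are at most
\[
-|F'|\delta+d\delta^2-(d-4m\delta^2)\xi^2 .
\]
Since $d(u_\pm)>0$, for small $\delta$ this is at most $-2c_0$, with $c_0>0$. By the standard description of the essential spectrum of asymptotically constant operators \cite[Chapter~3]{KP}, the spectrum in $\{\Re\lambda>-2c_0\}$ consists of isolated eigenvalues of finite multiplicity. Part (i) applies to them.

Next,
\begin{equation}\label{e.Lk}
\cL_k=\cL_0+k^2(\partial_xm\partial_x+m\partial_x^2-d)-k^4m .
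\end{equation}
Integration by parts in $L^2_\delta$ gives
\[
\Re\langle\cL_kv,v\rangle\le-c\|v\|_{H^2_\delta}^2+(C-ck^4)\|v\|_{L^2_\delta}^2,\qquad
|\Im\langle\cL_kv,v\rangle|\le C(1+k^2)\|v\|_{H^2_\delta}^2 .
\]
This proves (ii) for large $k$. It also shows that the closed set of pairs $(\lambda,k)$ with $\lambda$ in the spectrum of $\cL_k$ and $\Re\lambda\ge-c_0$ is bounded. By (i), it remains to examine a neighborhood of $(0,0)$.

The kernel of $\cL_0$ is spanned by $\rho$. Every function in the range of $\cL_0$ has zero integral, while $\int\rho>0$. Hence $0$ is algebraically simple. It continues to a simple eigenvalue $\lambda(k)$, analytic in $k^2$, with eigenfunction $\rho+O(k^2)$. We integrate the eigenvalue equation and use \eqref{e.Lk} and $d\rho-m\rho''=F(U)$. This gives \eqref{e.longwave}, with an error $O(k^4)$. Since $F(U)>0$, part (ii) follows. \qed

\subsubsection*{Proof of Theorem~\ref{t.prec}(iii)}

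As $|x_*|\le C\|u_0-U\|_{H^4_\delta}$, we may translate and assume that $x_*=0$. Let $X$ and $X_1$ be the subspaces of $L^2_\delta(\Omega)$ and $H^4_\delta(\Omega)$ consisting of functions with zero integral. In the moving frame, $v=u-U$ solves $v_t=\cL v+\mathcal N(v)$.

The remainder $\mathcal N$ is a divergence, and it is affine in the third and fourth derivatives of $v$. Since $H^4(\Omega)\subset C^2_b(\Omega)$, it is a smooth map from a neighborhood of $0$ in $X_1$ into $X$, with $\mathcal N(0)=0$ and $\mathcal N'(0)=0$.

The operator $\cL$ is uniformly elliptic with smooth bounded coefficients, so it is sectorial on $X$ with dense domain $X_1$. Fourier series in $y$ split it into the operators $\cL_{|k|}$, with $0\ne k\in2\pi\mathbb Z/L$, and the restriction of $\cL_0$ to functions with zero integral. That restriction removes the simple eigenvalue $0$. The resolvents are uniformly bounded for large $k$ by the estimate above. Hence the spectrum of $\cL$ in $X$ lies in $\{\Re\lambda\le-2\omega\}$ for some $\omega>0$.

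Under these conditions on $\cL$ and $\mathcal N$, the principle of linearized stability \cite[Theorem~9.1.2]{Lunardi} states that small data in $X_1$ produce global solutions with $\|v(t)\|_{X_1}\le Ce^{-\omega t}\|v(0)\|_{X_1}$. \qed

\section{The proofs of Theorem~\ref{t.angle} and Proposition~\ref{p.real}}\label{s.proof}

\subsection{Monotonicity: the proof of Theorem~\ref{t.angle}(i)}

Write $Y=(Y_1,\dots,Y_4)$ and $Y_5=-\mu Y_1$. The system \eqref{e.sys} has the form
\[
Y_i'=a_iY_{i+1}+b_iY_{i-1}+c_iY_i,\qquad a_i>0,\quad b_i\ge0,\quad c_i\in\R,\quad b_1=0.
\]
Suppose first that no component vanishes on $[x_1,x_2]$. Choose smooth arguments $\varphi_i$ of $Y_i$, with $\varphi_5=\varphi_1+\pi+\vt$. Set $\psi_i=\varphi_{i+1}-\varphi_i$ for $1\le i\le4$, and $\psi_0=\psi_4$. Taking the imaginary part of $Y_i'/Y_i$, we find
\[
\varphi_i'=A_i\sin\psi_i-B_i\sin\psi_{i-1},\qquad A_i,B_i\ge0 .
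\]
The function $\Theta=\sum_{i=1}^4\operatorname{dist}(\psi_i,2\pi\mathbb Z)$ is Lipschitz. Let $\epsilon_i=\operatorname{sgn}(\sin\psi_i)\in\{-1,0,1\}$. Since $\psi_i'=0$ almost everywhere on $\{\sin\psi_i=0\}$, we have, almost everywhere,
\[
\Theta'=\sum_{i=1}^4\epsilon_i\psi_i'
=\epsilon_4\vt'+\sum_{i=1}^4(\epsilon_{i-1}-\epsilon_i)\big(A_i\sin\psi_i-B_i\sin\psi_{i-1}\big).
\]
Here $(\epsilon_{i-1}-\epsilon_i)\sin\psi_i\le0$ and $(\epsilon_{i-1}-\epsilon_i)\sin\psi_{i-1}\ge0$. Thus $\Theta'\le|\vt'|$.

For the general case, consider the solutions whose $i$-th component vanishes somewhere in $[x_1,x_2]$. Their values at $x_2$ form a smooth image of $[x_1,x_2]\times\mathbb C^3$, which is a null set in $\mathbb C^4$. We can therefore approximate $Y$ by solutions with no vanishing component on $[x_1,x_2]$. By the definition of $\Theta$, we can do this so that their total angles at $x_2$ converge to $\Theta(x_2)$. Upper semicontinuity at $x_1$ finishes the proof. \qed

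\subsection{The infinite ends: the proof of Theorem~\ref{t.angle}(ii), and of (iii) for $I=\R$}\label{s.ends}

Write \eqref{e.sys} as $Y'=\mathbb A(x)Y$. By Lemma~\ref{l.tails}, $\mathbb A(x)\to\mathbb A_\pm$. In this subsection all coefficients are evaluated at the end under consideration.

An eigenvector of $\mathbb A_\pm$ with eigenvalue $z$ is a multiple of
\[
Y_1=1,\qquad Y_2=z-q,\qquad Y_3=(z+q)Y_2-k^2,\qquad Y_4=mzY_3-\Gamma Y_2 .
\]
The characteristic equation is $p(z)=-\mu$, where $p(z)=zY_4-k^2mY_3$ is a real quartic polynomial. Lemma~\ref{l.tails} gives
\begin{equation}\label{e.char}
p(z)+\mu=m(z^2-k^2)^2-d(z^2-k^2)-F'z+\lambda .
\end{equation}
If $\Re\lambda\ge0$ and $(\lambda,k)\ne(0,0)$, this has no root on the imaginary axis. Letting $\Re\lambda\to+\infty$, we see that two roots lie on each side of that axis.

The ratios of consecutive terms of $Y_1,\dots,Y_4,p(z)$ are
\[
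\zeta_1=z-q,\qquad\zeta_2=z+q-\frac{k^2}{\zeta_1},\qquad\zeta_3=mz-\frac{\Gamma}{\zeta_2},\qquad\zeta_4=z-\frac{k^2m}{\zeta_3}.
\]
If $z\notin\R$, then, inductively, each $\Im\zeta_i$ has the sign of $\Im z$. In particular, $p=\zeta_1\zeta_2\zeta_3\zeta_4$ has only real zeros.

Now let $\Im\lambda>0$. The roots of $p(z)=-\mu$ are not real. They are simple, since $p'$ has only real zeros. They also have distinct real parts. Indeed, $|p(z)|$ is strictly increasing in $|\Im z|$ for fixed $\Re z$, and two conjugate numbers cannot both be roots.

The total angle of the eigenvector associated with a root $z$ is $\Theta_z=|\sum_i\Arg\zeta_i|<4\pi$. Because $\prod_i\zeta_i=-\mu$,
\begin{equation}\label{e.four}
\Theta_z\in\{\pi-\vt_\pm,\ \pi+\vt_\pm,\ 3\pi-\vt_\pm,\ 3\pi+\vt_\pm\}.
\end{equation}
Replace $\lambda$ by $\lambda+\tau$ and let $\tau$ increase from $0$ to $\infty$. The root moves continuously and meets neither axis. By \eqref{e.four}, $\Theta_z$ never equals $2\pi$. As $\tau\to\infty$, we have $mz^4\sim-\tau$ and $\Theta_z-4|\Arg z|\to0$. So $\Theta_z\to\pi$ if $\Re z>0$, and $\Theta_z\to3\pi$ if $\Re z<0$. Returning to $\tau=0$, we obtain
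\begin{equation}\label{e.split}
\Theta_z\le\pi+\vt_\pm\ \text{ if }\Re z>0,\qquad\Theta_z\ge3\pi-\vt_\pm\ \text{ if }\Re z<0 .
\end{equation}

Finally, we use the Poincar\'e--Perron theorem \cite[Chapter~X, \S11]{Hartman}. If $\mathbb A(x)$ converges to a matrix whose eigenvalues have distinct real parts, then for each nonzero solution there is an eigenvalue $z$ such that $x^{-1}\log|Y(x)|\to\Re z$ and the line $\mathbb CY(x)$ converges to the eigenline of $z$. Decay at $-\infty$ forces $\Re z>0$, and decay at $+\infty$ forces $\Re z<0$. The total angle is unchanged when $Y$ is multiplied by a nonzero complex number, and the eigenvectors have no zero component. Hence $\Theta(x)\to\Theta_z$, and \eqref{e.split} gives the claims. \qed

\subsection{The contact line: the rest of Theorem~\ref{t.angle}(iii)}

Let $g=v/\rho$ and $h=\rho w$. This substitution does not change any angle, and \eqref{e.sys} becomes
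\begin{equation}\label{e.sys2}
g'=\frac h{\rho^2},\qquad h'=\rho r+k^2\rho^2g,\qquad mr'=\frac{\Gamma h}\rho+j,\qquad j'=k^2mr-\mu\rho g .
\end{equation}
Let $\xi=-x$ be the distance to the contact line, and let $\sigma=F'(0)>0$. As $\xi\to0$,
\[
\rho\to\kappa,\qquad m\sim\beta\kappa^n\xi^n,\qquad\Gamma\sim\sigma\xi .
\]
We say that a function $\phi$ has a \emph{limiting direction} if it does not vanish near $x=0$ and $\phi/|\phi|$ converges. If $\phi'$ has a limiting direction $e$, then $\phi$ has one too. It is $e$ if $\phi'$ is not integrable, $-e$ if $\phi(0)=0$, and $\phi(0)/|\phi(0)|$ otherwise.

\begin{lem}\label{l.contact}
Let $Y\not\equiv0$ satisfy \eqref{e.sys} and \eqref{e.bc}. Then $r=O(|\log\xi|)$ and $h=O(\xi|\log\xi|)$. If $(\lambda,k)\ne(0,0)$, then $g$ and $r$ have limiting directions.
\end{lem}

\begin{proof}
By \eqref{e.bc} and \eqref{e.sys2}, $r'=O(\xi^{-2})$. Thus $mr=O(1)$ and $j=O(\xi)$. Using \eqref{e.sys2} again, we obtain in turn
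\[
r=O(|\log\xi|),\qquad h=O(\xi|\log\xi|),\qquad g=g_0+O(\xi^2|\log\xi|),
\]
for some $g_0\in\mathbb C$. If $\lambda g_0\ne0$, then $j\sim\lambda\kappa g_0\xi$ and $mr'\sim j$. So $r'$ has a limiting direction, and we are done.

Suppose that $\lambda g_0=0$. Then $j=O(\xi^2|\log\xi|)$ and $r'=O(|\log\xi|)$, so $r$ has a limit $r_0$. There is nothing to prove if $g_0r_0\ne0$. If $g_0=0$ and $r_0\ne0$, then $h\sim-\kappa r_0\xi$ and $g\sim r_0\xi^2/(2\kappa)$. If $g_0\ne0$ and $r_0=0$, then $\lambda=0$ and $k>0$, and
\[
h\sim-k^2\kappa^2g_0\xi,\qquad j\sim\tfrac12k^2\sigma\kappa g_0\xi^2,\qquad mr'\sim-\tfrac12k^2\sigma\kappa g_0\xi^2 .
\]
In both cases the limiting directions exist.

It remains to exclude $g_0=r_0=0$. Let $M(\xi)=\sup_{(-\xi,0)}|r|$. For small $\xi$, the first two equations in \eqref{e.sys2} give $|h|\le C\xi M$ and $|g|\le C\xi^2M$. The last one gives $|j|\le C\xi^2M$, and the third then gives $|r'|\le CM$. Hence $M\le C\xi M$. It follows that $Y$ vanishes near $0$, and so $Y\equiv0$.
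\end{proof}

We now prove (iii) at a contact line, where $\vt_+=\Arg\lambda$. Let $e_g$ and $e_r$ be the limiting directions of $g$ and $r$. That of $-\mu g$ is $e_*=-e_g\lambda/|\lambda|$. By \eqref{e.bc},
\[
-h(x)=k^2\int_x^0\rho^2g+\int_x^0\rho r,\qquad -j(x)=k^2\int_x^0mr+\int_x^0(-\mu\rho g).
\]
Each integral has the same limiting direction as its integrand.

If $-h$ is a nonnegative combination of two unit complex numbers $e$ and $e'$, then $\angle(e,h)+\angle(h,e')=2\pi-\angle(e,e')$. When $h=0$, this holds if we assign to $h$ the direction $-e$. Applying this to $h$ and to $j$ gives
\[
\liminf_{x\to0^-}\Theta\ge4\pi-\angle(e_g,e_r)-\angle(e_r,e_*).
\]
The pairwise angles between three points of the unit circle add up to at most $2\pi$, and $\angle(e_g,e_*)=\pi-\vt_+$. The right side is therefore at least $3\pi-\vt_+$. \qed

\subsection{Real eigenvalues: the proof of Proposition~\ref{p.real}}

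We may take $Y$ real. If $\lambda=k=0$, then $j\equiv0$ and
\[
(\rho wr)'=\rho r^2+\rho\Gamma w^2/m .
\]
The function $\rho wr$ tends to zero at both ends of $I$; at a contact line this follows from Lemma~\ref{l.contact}. Thus $w\equiv0$, and $v$ is a multiple of $\rho$.

Suppose now that $(\lambda,k)\ne(0,0)$. Then $\mu>0$ on $I$ and at its infinite ends. The minors $p_{il}=Y_i\tilde Y_l-Y_l\tilde Y_i$ of any two solutions satisfy
\begin{equation}\label{e.minors}
\begin{aligned}
p_{12}'&=p_{13}, & p_{23}'&=-qp_{23}+k^2p_{13}+p_{24}/m,\\
p_{13}'&=qp_{13}+p_{23}+(\Gamma p_{12}+p_{14})/m,\quad & p_{24}'&=-qp_{24}+k^2p_{14}+k^2mp_{23}+p_{34}+\mu p_{12},\\
p_{14}'&=qp_{14}+p_{24}+k^2mp_{13}, & p_{34}'&=\Gamma p_{24}/m+\mu p_{13}.
\end{aligned}
\end{equation}
All off-diagonal coefficients are nonnegative, so positive solutions stay positive as $x$ increases.

The limiting matrices of \eqref{e.minors} are irreducible, and their eigenvalues are the sums of two eigenvalues of $\mathbb A_\pm$. By Section~\ref{s.ends}, the one with the largest real part is the sum of the two unstable eigenvalues. Its right eigenvector is the bivector of the unstable plane of $\mathbb A_\pm$. Its left eigenvector is the functional $P\mapsto P\wedge P^s_\pm$, where $P^s_\pm$ is the bivector of the stable plane. By the Perron--Frobenius theorem, both have strictly positive coordinates after a choice of sign.

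Since $\mathbb A_-$ is hyperbolic, the solutions that decay at $-\infty$ span a plane that converges to the unstable plane of $\mathbb A_-$ \cite[Chapter~X]{Hartman}. Its bivector $P(x)$ thus has positive coordinates near $-\infty$, and hence on all of $I$.

If $I=\R$, the plane of solutions that decay at $+\infty$ has a normalized bivector $P^s(x)\to P^s_+$. Then $P(x)\wedge P^s(x)\ne0$ for large $x$. The two planes are transversal, so there is no eigenfunction.

At a contact line, an eigenfunction satisfies $Y\wedge P=0$. In particular,
\begin{equation}\label{e.three}
p_{23}v-p_{13}w+p_{12}r=0,\qquad p_{34}v-p_{14}r+p_{13}j=0 .
\end{equation}
By Lemma~\ref{l.contact}, $v$ and $r$ have strict signs near $0$, and we may assume that $v>0$ there. If $r>0$, then $h'>0$ by \eqref{e.sys2}. Hence $w<0$ near $0$, which contradicts the first identity in \eqref{e.three}. If $r<0$, then $j'<0$. Hence $j>0$ near $0$, which contradicts the second. \qed

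\section{Proofs of the properties of $\eta$ and $\Gamma$}\label{s.eta}

\subsection{The tails: the proof of Lemma~\ref{l.tails}}

The characteristic equation of \eqref{e.tw} at $u_\pm$ is $mz^3-dz=F'(u_\pm)$. It has no root on the imaginary axis. A nonconstant orbit that converges to a hyperbolic equilibrium agrees, up to an exponentially smaller error, with a nonzero solution of the linearized equation built from roots with a common real part \cite[Chapter~13, \S4]{CL}.

The three roots add up to zero. The roots in question are therefore either a nonreal conjugate pair, or one real root $q_\pm$, possibly double. A conjugate pair would make $U-u_\pm$ change sign. Hence $U^{(i)}/(U-u_\pm)\to q_\pm^i$ for $i=1,2,3$. The lemma follows from $\Gamma=F(U)/\rho=d-m\rho''/\rho$. \qed

\subsection{The valleys of $\Gamma$: the proof of Lemma~\ref{l.valleys}}

Although $\Gamma$ depends on the unknown profile, its valleys can be counted from the coefficients alone. For $c>0$, define
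\[
H=\tfrac12(F^2)'',\qquad S_c=d-c-mH/c^2 .
\]

\begin{lem}\label{l.criterion}
If \eqref{e.valleys} holds, then $S_c$ takes the signs $-,+,-,+,-$ at five increasing points of $(u_+,u_-)$.
\end{lem}

\begin{proof}
The function $E=\eta^2-F^2/c^2$ has the sign of $c-\Gamma$. By \eqref{e.Gamma},
\[
\tfrac12mE''=S_c+c-\Gamma .
\]
Thus $S_c<0$ at a positive local maximum of $E$, and $S_c>0$ at a negative local minimum. The points $u_i$ lie in five different components of $\{E\ne0\}$. If $I=\R$, then $E(u_\pm)=0$, and each component contains such an extremum. At a contact line, the first component may extend to $u=0$. In that case we use $S_c(0)=-c<0$ instead.
\end{proof}

When $d=Dm$, we have
\begin{equation}\label{e.Sprime}
(S_c/m)'=c\,m'/m^2-H'/c^2,\qquad H'=3F'F''+FF''' .
\end{equation}
For \eqref{e.film}, $m\le um'$ and $0\le um''\le2m'$. So $mm''\le2(m')^2$, and $m'/m^2$ is positive and nonincreasing. Also, $F$ is a cubic with $F'',F'''\le0$ on $[0,1]$. Hence $H'(u_+)\le0$ and $H'''=10F''F'''\ge0$. The convex function $H'$ is therefore increasing wherever it is positive.

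It follows that once $(S_c/m)'$ is negative, it stays negative. This rules out the sign pattern in Lemma~\ref{l.criterion}, and proves Lemma~\ref{l.valleys}. \qed

\subsection{Existence: the proof of Proposition~\ref{p.exist}}

By \eqref{e.Gamma}, we seek a positive solution $Z=\eta^2$ of
\begin{equation}\label{e.Z}
\tfrac12Z''+G/\sqrt Z=D\quad\text{on }(u_+,1),\qquad G=F/m .
\end{equation}
We construct barriers $0<\underline Z\le\overline Z$ for which the left side is at least $D$ and at most $D$, respectively. The method of sub- and supersolutions on compact subintervals, followed by a limit, gives a solution between them. We then solve $U'=-\sqrt{Z(U)}$. At an endpoint where both barriers vanish quadratically, $U$ converges in infinite time, and $U'$ and $U'''$ tend to zero. By interpolation, so does $U''$.

For (i), let $\ell=\sqrt D$, $\Lambda=\log(1+1/\beta)$ and $G_1=G/(1-u)$. Since $F=u(1-u)(1+u+(n-1)\beta)$, we have $\frac12\le G_1\le3/(u^2+\beta u)$. Considering $u\le\frac12$ and $u\ge\frac12$ separately, we find
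\[
\Phi(u):=\int_u^1(\tau-u)G_1(\tau)\,d\tau\le12\Lambda(1-u)^2 .
\]
Set $\overline Z=\ell^2(1-u)^2-4\Phi/\ell$. As $\ell^3\ge64\Lambda$, we have $\overline Z\ge\ell^2(1-u)^2/4$, and so
\[
\tfrac12\overline Z''+G/\sqrt{\overline Z}\le\ell^2-2G_1/\ell+2G_1/\ell=D .
\]
For the lower barrier take $\underline Z=\epsilon^2(1-u)^2$, with $\epsilon\le\min\{\kappa,1/(2D)\}$. At the ends of the subintervals we prescribe the values $\kappa^2(1-u)^2$, which lie between the barriers. The approximate solutions obey $|Z''|\le C/u$, and hence $|Z'|\le C|\log u|$ near $0$, uniformly. Their limit thus satisfies $Z(0)=\kappa^2$.

For (ii), we have
\[
G=(u-b)(1-u)(u+1+b)/u^3\le K\min\{u-b,1-u\},\qquad G'(b)=K .
\]
If the front exists, Lemma~\ref{l.tails} gives $D=q_+^2+K/|q_+|\ge3(K/2)^{2/3}$. Conversely, under this condition we take $\overline Z=(K/2)^{2/3}\min\{u-b,1-u\}^2$, whose corner is concave, and $\underline Z=\epsilon^2(u-b)^2(1-u)^2$ with $\epsilon$ small. \qed

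\section{The general case}\label{s.general}

On the whole line, the form \eqref{e.film} of the coefficients was used only to show that $U'<0$ and to prove Lemma~\ref{l.valleys}. That lemma was needed only for $k>0$. The proofs above therefore give the following result.

\begin{thm}\label{t.general}
Let $f$, $d$ and $m$ be smooth near $[u_+,u_-]$, with $m>0$, and assume \eqref{e.lax}. Let $U$ solve \eqref{e.tw} on $\R$, with $U'<0$ and $(U,U',U'')\to(u_\pm,0,0)$ as $x\to\pm\infty$. Let $\delta>0$ be sufficiently small.

(i) The spectrum of $\cL_0$ in $L^2_\delta(\R)$ consists of the algebraically simple eigenvalue $0$ and a subset of $\{\Re\lambda\le-c\}$, for some $c>0$. The nonlinear stability statement of Theorem~\ref{t.prec}(iii) holds with $\Omega=\R$.

(ii) For $k>0$, the operator $\cL_k$ has no real eigenvalue $\lambda\ge0$.

(iii) If $\Gamma$ has at most two valleys, then all the conclusions of Theorem~\ref{t.prec} hold.
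\end{thm}

No convexity of $f$, sign of $d$, or smallness of $u_--u_+$ is assumed. We do not know whether the condition in (iii) can be removed.

\subsection{The assumption in Theorem~\ref{t.general}(iii)}

Lemma~\ref{l.criterion} lets us check the condition without knowing the profile.

\begin{prop}\label{p.examples}
For every front as in Theorem~\ref{t.general}, $\Gamma$ has at most two valleys in each of the following cases:

(a) Marangoni-driven films, with $f=u^2$, $m=u^3$ and $d=Dm$;

(b) Marangoni stress opposed by gravity \cite{BMSZ}, with $f=u^2-u^3$, $m=u^3$ and $d=Dm$;

(c) the convective Cahn--Hilliard equation $u_t+\nu uu_x=\Delta(u^3-u-\Delta u)$, with $\nu>0$.
\end{prop}

\begin{proof}
In case (a), $F''\le0$ and $F'''=0$, and the argument after \eqref{e.Sprime} applies unchanged. In case (c), $S_c$ is a polynomial of degree at most two, so it cannot change sign four times.

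In case (b), $F$ is a monic cubic with three real zeros, whose mean is $1/3$. By Rolle's theorem, the cubic $H'$ has real zeros $a_1\le a_2\le a_3$, with the same mean. We claim that $a_3\ge u_-$. This is clear if $u_-\le1/3$. Otherwise $H'(u_-)=3F'(u_-)F''(u_-)<0$, which again gives the claim.

By \eqref{e.Sprime}, $(S_c/m)'<0$ exactly where $u^4H'>3c^3$. Within $(u_+,u_-)$, this set lies in $(a_1,a_2)\cap(0,\infty)$, where $u^4H'$ is log-concave. The set is thus an interval. The sign pattern in Lemma~\ref{l.criterion} would require it to have at least two components.
\end{proof}

\subsection{An example with negative diffusion}

In case (c), $d=3u^2-1$ is negative for $|u|<1/\sqrt3$, and the constant states in that range are unstable. The equation has the explicit front \cite{Leung}
\[
U(x)=-B\tanh\frac{Bx}{\sqrt2},\qquad B^2=1+\frac{\nu}{\sqrt2},
\]
which passes through all of these states. Here $\eta=(B^2-u^2)/\sqrt2$, and the effective diffusivity is the positive constant $\Gamma=\nu/\sqrt2$. By Theorem~\ref{t.general}, this front is nonlinearly stable in a strip of any width, for every driving strength $\nu>0$.

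\begin{thebibliography}{99}
\small

\bibitem{AHR1} J. An, C. Henderson and L. Ryzhik, Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts, \emph{Arch. Ration. Mech. Anal.} 247 (2023).

\bibitem{AHR2} J. An, C. Henderson and L. Ryzhik, Front location determines convergence rate to traveling waves, arXiv preprint, 2023.

\bibitem{BB} A. L. Bertozzi and M. P. Brenner, Linear stability and transient growth in driven contact lines, \emph{Phys. Fluids} 9 (1997), 530--539.

\bibitem{BMSZ} A. L. Bertozzi, A. M\"unch, M. Shearer and K. Zumbrun, Stability of compressive and undercompressive thin film travelling waves, \emph{European J. Appl. Math.} 12 (2001), 253--291.

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{Engelberg} S. Engelberg, An analytical proof of the linear stability of the viscous shock profile of the Burgers equation with fourth-order viscosity, \emph{SIAM J. Math. Anal.} 30 (1999).

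\bibitem{GLG} Z.-H. Gao, E.-Q. Li and P. Gao, Fingering instability of thin films with an inclined contact line, arXiv:2610.16380.

\bibitem{Hartman} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

\bibitem{Howard} P. Howard, Spectral analysis of planar transition fronts for the Cahn--Hilliard equation, \emph{J. Differential Equations} 245 (2008).

\bibitem{HH} P. Howard and C. Hu, Nonlinear stability for multidimensional fourth-order shock fronts, \emph{Arch. Ration. Mech. Anal.} 181 (2006).

\bibitem{Huppert} H. E. Huppert, Flow and instability of a viscous current down a slope, \emph{Nature} 300 (1982), 427--429.

\bibitem{KP} T. Kapitula and K. Promislow, \emph{Spectral and Dynamical Stability of Nonlinear Waves}, Springer, 2013.

\bibitem{Kondic} L. Kondic, Instabilities in gravity driven flow of thin fluid films, \emph{SIAM Rev.} 45 (2003), 95--115.

\bibitem{KS} B. Kwon and W. Shim, $L^2$-contraction and asymptotic stability of Cahn--Hilliard fronts, arXiv:2606.15658.

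\bibitem{Leung} K.-t. Leung, Theory on morphological instability in driven systems, \emph{J. Stat. Phys.} 61 (1990), 345--364.

\bibitem{Lunardi} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{MPS} J. Mallet-Paret and H. L. Smith, The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems, \emph{J. Dynam. Differential Equations} 2 (1990), 367--421.

\bibitem{MW} A. M\"unch and B. A. Wagner, Numerical and asymptotic results on the linear stability of a thin film spreading down a slope of small inclination, \emph{European J. Appl. Math.} 10 (1999), 297--318.

\bibitem{Schwarz} B. Schwarz, Totally positive differential systems, \emph{Pacific J. Math.} 32 (1970), 203--229.

\bibitem{SH} M. A. Spaid and G. M. Homsy, Stability of Newtonian and viscoelastic dynamic contact lines, \emph{Phys. Fluids} 8 (1996), 460--478.

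\bibitem{THSJ} S. M. Troian, E. Herbolzheimer, S. A. Safran and J. F. Joanny, Fingering instabilities of driven spreading films, \emph{Europhys. Lett.} 10 (1989), 25--30.

\end{thebibliography}

\end{document}
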